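\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\cutrk{\operatorname{cutrk}}

\begin{document}
\title{Linear rank-width and tree vertex-minors:\\ a short proof of a theorem of Kant\'e and Kwon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kant\'e and Kwon [European J. Combin. 74:110--139, 2018] proved that if all prime induced subgraphs of a graph $G$ have linear rank-width at most $p$, then $G$ has a given tree $T$ as a vertex-minor as soon as its linear rank-width reaches $40(p+2)\abs{V(T)}$. We give a short self-contained proof, which also lowers the bound to $2(p+2)\abs{V(T)}$. The proof is an induction on $T$ and uses neither canonical split decompositions nor path-width.
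\end{abstract}

\section{Introduction}

\emph{Linear rank-width} is the path-like version of the rank-width of Oum and Seymour~\cite{OumS06}. It is monotone under the \emph{vertex-minor} relation, just as path-width is monotone under the minor relation. Definitions are given in Section~\ref{sec:prelim}.

Robertson and Seymour~\cite{RobertsonS83} showed that excluding a tree as a minor bounds the path-width. Kant\'e and Kwon~\cite{KanteK18} conjectured that excluding a tree as a vertex-minor bounds the linear rank-width. They established this, with a linear bound, for graphs whose \emph{prime} induced subgraphs, those without splits, have bounded linear rank-width. Choi and Oum~\cite{ChoiO26} have recently proved the whole conjecture. Their argument rests on the grid theorem for vertex-minors~\cite{GeelenKMW23} and on the unavoidable induced subgraphs of Boja\'nczyk and Ohlmann~\cite{BojanczykO25}. Their theorem asserts the existence of a bound depending on the tree, so it does not include the quantitative statement of~\cite{KanteK18}.

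We prove the following. With $40$ in place of $2$, it is \cite[Theorem 1.2]{KanteK18}.

\begin{theorem}\label{thm:main}
Let $T$ be a tree, let $p\ge 1$ be an integer, and let $G$ be a graph with no prime induced subgraph of linear rank-width more than $p$. If $\lrw(G)\ge 2(p+2)\abs{V(T)}$, then some vertex-minor of $G$ is isomorphic to $T$.
\end{theorem}

Prime distance-hereditary graphs have at most three vertices~\cite{Bouchet88}. Hence, for distance-hereditary graphs, linear rank-width $6\abs{V(T)}$ is enough.

The proof in~\cite{KanteK18} first shows that the tree of the canonical split decomposition has large path-width. It then replaces $T$ with a subcubic tree and finds a subdivision of that tree in the decomposition tree, using the excluded forest theorem~\cite{BienstockRST91}. Finally it turns the bags into stars one by one, distinguishing cases according to their types and keeping the decomposition canonical.

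We work instead with vertex sets of cut-rank $1$, which we call \emph{pieces}, and we measure the width of a piece by cut-ranks in the whole graph. Both notions are invariant under local complementation, and we delete no vertex until the end. So there is no decomposition to maintain. The hypothesis on prime graphs is used once, to show that a wide piece contains two disjoint pieces that are almost as wide. Local complementations then join these two pieces and a prescribed root in a triangle. One such triangle lets us grow the tree by an edge, and two let us branch.

Two ingredients have close predecessors. Lemma~\ref{lem:two} substitutes layouts into a layout of a prime graph, as in \cite[Section 4]{KanteK18}. Its form follows the branching criteria for the path-width of trees~\cite{EllisST94} and for the linear rank-width of distance-hereditary graphs~\cite{AdlerKK17}. A related passage from prime graphs to all graphs, for linear clique-width and modular decomposition, is due to Brignall, Opler, and Vatter~\cite{BrignallOV26}. Lemma~\ref{lem:triangle} is a variant of \cite[Lemmas 5.3 and 5.4]{KanteK18} that needs only connectivity. The extraction of a triangle on three given vertices is also familiar from the study of graph states~\cite{DahlbergHW18}. We prove everything that we use.

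Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:pieces} we find two disjoint wide pieces, and in Section~\ref{sec:tree} we prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $G[X]$ for the subgraph of $G$ induced by $X$.

\subsection{Linear rank-width}

Let $A_G$ be the adjacency matrix of a graph $G$ over the binary field. The \emph{cut-rank} $\cutrk_G(X)$ of $X\subseteq V(G)$ is the rank of the submatrix $A_G[X,V(G)\setminus X]$. A set and its complement have the same cut-rank, and subadditivity of rank gives
\begin{equation}\label{eq:subadd}
\cutrk_G(X\cup Y)\le \cutrk_G(X)+\cutrk_G(Y).
\end{equation}
In particular, adding or removing one vertex changes the cut-rank of a set by at most $1$. The graph $G$ is connected exactly when every non-empty proper subset of $V(G)$ has positive cut-rank.

A \emph{layout} of a set $X\subseteq V(G)$ is an ordering of $X$. Its \emph{width} in $G$ is the largest value of $\cutrk_G$ on an initial segment, $X$ itself included. The \emph{linear rank-width} $\lrw(G)$ is the least width of a layout of $V(G)$. It is attained by some connected component of $G$, since layouts of the components can be concatenated.

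A \emph{split} of a connected graph is a partition of its vertex set into two sets of cut-rank $1$, each with at least two vertices. A connected graph with no split is \emph{prime}.

\subsection{Vertex-minors}

To \emph{complement at} a vertex $v$, or to apply a \emph{local complementation} at $v$, is to reverse the adjacency of every two distinct neighbors of $v$. Graphs related by a sequence of such operations are \emph{locally equivalent}. The \emph{vertex-minors} of $G$ are the induced subgraphs of the graphs locally equivalent to $G$.

\begin{lemma}[Bouchet~\cite{Bouchet89}]\label{lem:invariant}
Locally equivalent graphs have the same cut-rank function. In particular, local complementation preserves connectivity.
\end{lemma}
\begin{proof}
Suppose we complement at $v$, and let $X\subseteq V(G)$. By symmetry we may assume $v\in X$. The effect on $A_G[X,V(G)\setminus X]$ is to add the row of $v$ to the rows of its neighbors in $X$, which preserves the rank.
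\end{proof}

Complementing at $v$ changes the neighborhoods only of neighbors of $v$. Applying this repeatedly gives the following.
\begin{itemize}
\item[(L)] If a vertex $y\notin X$ has no neighbor in $X$, then no sequence of local complementations at vertices of $X$ changes the neighborhood of $y$.
\end{itemize}

\section{Pieces of large width}\label{sec:pieces}

From here up to Proposition~\ref{prop:rooted}, we fix an integer $p\ge 1$ and a connected graph $G$, with at least two vertices, whose prime induced subgraphs all have linear rank-width at most $p$. Let $V:=V(G)$ and $\rho:=\cutrk_G$.

A \emph{piece} is a set $X\subseteq V$ with $\rho(X)=1$. Singletons are pieces, and so are complements of pieces. The \emph{width} $w(X)$ of a piece $X$ is the least width in $G$ of a layout of $X$. By Lemma~\ref{lem:invariant}, all graphs locally equivalent to $G$ have the same pieces, with the same widths. The non-zero rows of a binary matrix of rank $1$ are equal, so each of these graphs has the following property.
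\begin{itemize}
\item[(P)] All vertices of a piece $X$ that have a neighbor outside $X$ have the same neighbors outside $X$.
\end{itemize}

\begin{lemma}\label{lem:two}
Let $k\ge 1$ be an integer. If a piece $X$ does not contain two disjoint pieces of width at least $k$, then $w(X)\le k+p$.
\end{lemma}
\begin{proof}
We use induction on $\abs{X}$. If $\abs{X}=1$, then $w(X)=1$. Otherwise, partition $X$ into pieces $X_1,\ldots,X_m$ with $m\ge 2$ and $m$ as small as possible. This can be done because singletons are pieces. Let $X_0:=V\setminus X$. For $0\le i\le m$, choose $x_i\in X_i$ with a neighbor outside $X_i$ in $G$, and let $Q:=G[\{x_0,\ldots,x_m\}]$.

For $I\subseteq\{0,\ldots,m\}$, let $X_I:=\bigcup_{i\in I}X_i$. By (P), a row or column of $A_G[X_I,V\setminus X_I]$ indexed by a vertex of $X_i$ is either zero or equal to the one indexed by $x_i$. Therefore
\begin{equation}\label{eq:quotient}
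\rho(X_I)=\cutrk_Q(\{x_i:i\in I\}).
\end{equation}
In particular, $Q$ is connected. Suppose $Q$ has a split, and let $\{x_i:i\in I\}$ be the side avoiding $x_0$. Then $2\le\abs{I}\le m-1$ and $X_I$ is a piece, so merging the parts indexed by $I$ contradicts the choice of $m$. Thus $Q$ is prime, and it has a layout of width at most $p$.

At most one of $X_1,\ldots,X_m$ has width at least $k$, so we may assume that $w(X_i)\le k-1$ for $i\ge 2$. Reversing the layout of $Q$ if necessary, we may also assume that $x_1$ precedes $x_0$. Move $x_1$ to the front and $x_0$ to the back. Each initial segment of the new layout differs from an initial segment of the old one in at most one vertex, so the new layout has width at most $p+1$. Renumber $X_2,\ldots,X_m$ so that it reads $(x_1,x_2,\ldots,x_m,x_0)$. By \eqref{eq:quotient},
\[\rho(X_1\cup\cdots\cup X_j)\le p+1\qquad\text{for }1\le j\le m.\]

Now concatenate optimal layouts of $X_1,\ldots,X_m$, in this order. An initial segment contained in $X_1$ has cut-rank at most $w(X_1)$, which is at most $k+p$ by induction. Any other initial segment is the union of some $X_1\cup\cdots\cup X_j$ and an initial segment of the layout of $X_{j+1}$. By \eqref{eq:subadd}, its cut-rank is at most $(p+1)+(k-1)=k+p$.
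\end{proof}

At the cost of one more unit of width, the two pieces can be found in a common component.

\begin{lemma}\label{lem:component}
Let $k\ge 1$ be an integer, let $H$ be locally equivalent to $G$, and let $X$ be a piece with $w(X)\ge k+p+2$. Then some connected component of $H[X]$ contains two disjoint pieces of width at least $k$.
\end{lemma}
\begin{proof}
Let $U$ be a non-empty union of vertex sets of components of $H[X]$. All edges of $H$ leaving $U$ also leave $X$, so $1\le\rho(U)\le\rho(X)=1$ and $U$ is a piece. If the lemma fails, then every component has width at most $k+p$ by Lemma~\ref{lem:two}. Concatenating optimal layouts of the components and using \eqref{eq:subadd}, we get $w(X)\le 1+(k+p)$, a contradiction.
\end{proof}

\section{Finding a tree as a vertex-minor}\label{sec:tree}

We now turn to the main result.

\begin{restated}
Let $T$ be a tree, let $p\ge 1$ be an integer, and let $G$ be a graph with no prime induced subgraph of linear rank-width more than $p$. If $\lrw(G)\ge 2(p+2)\abs{V(T)}$, then some vertex-minor of $G$ is isomorphic to $T$.
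\end{restated}

We will prove a rooted version, in which we never complement at the root. The first step holds in any graph.

\begin{lemma}\label{lem:triangle}
Let $H$ be a graph, let $C\subseteq V(H)$ induce a connected subgraph, and let $r\notin C$ have a neighbor in $C$. For any distinct $a,b\in C$, local complementations at vertices of $C$ can make $\{r,a,b\}$ a triangle.
\end{lemma}
\begin{proof}
We may assume that $V(H)=C\cup\{r\}$. Then $H$ is connected, and it stays connected under local complementations. Complementing in order at the internal vertices of a shortest path from $a$ to $b$ in $H[C]$ makes $a$ and $b$ adjacent.

Among the graphs that contain the edge $ab$ and arise from $H$ by local complementations in $C$, take one that minimizes the distance $d$ from $r$ to $\{a,b\}$. Let $q_0q_1\cdots q_d$ be a shortest path from $r=q_0$ to $\{a,b\}$. By symmetry, we may assume that $q_d=a$.

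Suppose $d\ge 2$. If $q_{d-1}$ is adjacent to $b$, complement at $a$. This removes the edge $q_{d-1}b$ and keeps $ab$. The path remains an induced path, since $q_{d-1}$ is the only neighbor of $a$ on it. So we may assume that $q_{d-1}$ is not adjacent to $b$. Complementing at $q_{d-1}$ then keeps $ab$ and creates the path $q_0\cdots q_{d-2}a$, contrary to the choice of $d$.

Hence $d=1$, and both $ra$ and $ab$ are edges. If $rb$ is not an edge, we complement at $a$.
\end{proof}

\begin{lemma}\label{lem:fork}
Let $k\ge 1$ be an integer and let $H$ be locally equivalent to $G$. Let $X$ be a piece with $w(X)\ge k+p+2$, and let $r\notin X$ have a neighbor in $X$ in $H$. Then there are disjoint pieces $A,B\subseteq X$ of width at least $k$, and vertices $a\in A$ and $b\in B$, such that local complementations at vertices of $X$ can make $\{r,a,b\}$ a triangle.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:component}, the vertex set $C$ of some component of $H[X]$ contains disjoint pieces $A$ and $B$ of width at least $k$. As $H$ is connected, some vertex of $C$ has a neighbor outside $X$. By (P), this vertex is adjacent to $r$. Apply Lemma~\ref{lem:triangle} to any $a\in A$ and $b\in B$.
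\end{proof}

\begin{proposition}\label{prop:rooted}
Let $T$ be a tree, let $s\in V(T)$, and let $H$ be locally equivalent to $G$. Let $X$ be a piece with $w(X)\ge 2(p+2)\abs{V(T)}$, and let $r\notin X$ have a neighbor in $X$ in $H$. Then local complementations at vertices of $X$ can create an induced copy of $T$ inside $X\cup\{r\}$ in which $r$ corresponds to $s$.
\end{proposition}
\begin{proof}
We use induction on $t:=\abs{V(T)}$. The case $t=1$ is trivial, so let $t\ge 2$ and $k:=2(p+2)(t-1)$. Adjacency will always refer to the current graph. The steps are shown in Figure~\ref{fig:steps}.

Apply Lemma~\ref{lem:fork} with $k+p+2$ in place of $k$. We obtain a piece $B\subseteq X$ with $w(B)\ge k+p+2$ and a triangle $\{r,a,b\}$ with $a\in X\setminus B$ and $b\in B$. Complement at $a$, so that $rab$ becomes an induced path. The vertex $b$ has a neighbor outside $B$ but is not adjacent to $r$. By (P), $r$ has no neighbor in $B$. By (L),
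\begin{itemize}
\item[($\ast$)] after any local complementations in $B$, the vertex $r$ is still adjacent to $a$ and to no vertex of $B$.
\end{itemize}

\noindent\emph{\textbf{Case 1.} $s$ is a leaf of $T$.}

Let $s'$ be the neighbor of $s$. By induction, local complementations in $B$ create an induced copy of $T-s$ inside $B\cup\{a\}$ in which $a$ corresponds to $s'$. By ($\ast$), adding $r$ gives the required copy of $T$.

\medskip
\noindent\emph{\textbf{Case 2.} $s$ has degree at least $2$ in $T$.}

Write $T$ as the union of two subtrees $T_1$ and $T_2$ that share only $s$ and have fewer than $t$ vertices each. Apply Lemma~\ref{lem:fork} to the piece $B$ and the vertex $a$. After local complementations in $B$, we have disjoint pieces $B_1,B_2\subseteq B$ of width at least $k$ and a triangle $\{a,b_1,b_2\}$ with $b_i\in B_i$. Complement at $a$. By ($\ast$), this creates the edges $rb_1$ and $rb_2$, and it removes $b_1b_2$.

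Each $b_i$ now has the neighbor $r$ outside $B_i$. So (P) applied to $B_1$ shows that $b_2$ has no neighbor in $B_1$. Then (P) applied to $B_2$ shows that there is no edge between $B_1$ and $B_2$. By (L), local complementations in one of these two pieces do not change the neighborhood of any vertex of the other.

We may therefore apply the induction hypothesis first to $T_1$ in $B_1\cup\{r\}$ and then to $T_2$ in $B_2\cup\{r\}$, both times with $r$ corresponding to $s$. The first application keeps the edge $rb_2$, the second keeps the copy of $T_1$, and neither creates an edge between $B_1$ and $B_2$. The two copies together form the required copy of $T$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,v/.style={circle,draw,fill=black,inner sep=0pt,minimum width=3.5pt}]
\begin{scope}
\node[v,label=above:$r$] (r) at (0,2.2) {};
\node[v,label=right:$a$] (a) at (0,1.2) {};
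\node[v,label=below:$b$] (b) at (0,0) {};
\draw (r)--(a)--(b);
\draw[dashed] (0,-0.3) ellipse (1.2 and 0.65);
\node at (0,-1.35) {$B$};
\end{scope}
\begin{scope}[xshift=5cm]
\node[v,label=above:$r$] (r) at (0,2.2) {};
\node[v,label=right:$a$] (a) at (0,1.2) {};
\node[v,label=below:$b_1$] (c) at (-1.1,0) {};
\node[v,label=below:$b_2$] (d) at (1.1,0) {};
\draw (r)--(a)--(c)--(d)--(a);
\draw[dashed] (-1.1,-0.3) circle (0.65);
\draw[dashed] (1.1,-0.3) circle (0.65);
\node at (-1.1,-1.35) {$B_1$};
\node at (1.1,-1.35) {$B_2$};
\end{scope}
\begin{scope}[xshift=10.5cm]
\node[v,label=above:$r$] (r) at (0,2.2) {};
\node[v,label=below:$a$] (a) at (0,1.2) {};
\node[v,label=below:$b_1$] (c) at (-1.1,0) {};
\node[v,label=below:$b_2$] (d) at (1.1,0) {};
\draw[gray] (r)--(a)--(c) (a)--(d);
\draw[thick] (c)--(r)--(d);
\draw[dashed] (-1.1,-0.3) circle (0.65);
\draw[dashed] (1.1,-0.3) circle (0.65);
\node at (-1.1,-1.35) {$B_1$};
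\node at (1.1,-1.35) {$B_2$};
\end{scope}
\end{tikzpicture}
\caption{The proof of Proposition~\ref{prop:rooted}. Left: the start of both cases. Middle and right: Case~2 before and after complementing at $a$. Dashed curves enclose pieces.}
\label{fig:steps}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to a component, we may assume that $G$ is connected. It has at least two vertices because $\lrw(G)>0$. Choose any vertex $r$ and let $X:=V(G)\setminus\{r\}$. Then $X$ is a piece and $r$ has a neighbor in $X$. Appending $r$ to a layout of $X$ gives a layout of $V(G)$ of the same width, so $w(X)\ge\lrw(G)\ge 2(p+2)\abs{V(T)}$. By Proposition~\ref{prop:rooted} with $H=G$, a graph locally equivalent to $G$ has an induced subgraph isomorphic to $T$.
\end{proof}

\section{Conclusion}

The induction spends $p+2$ units of width to pass along an edge and $2(p+2)$ units to branch, and the two branches do not compete for width. It therefore gives better bounds for shallow trees. For the complete binary tree of height $h$, each level needs one step of each kind, so linear rank-width greater than $3(p+2)h$ suffices.

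By the theorem of Choi and Oum~\cite{ChoiO26}, some bound independent of $p$ exists. Our argument cannot give one, because in a prime graph every piece is a singleton or the complement of a singleton. We do not know the answer to the following.

\begin{question}
Is there a constant $c$ such that, for every tree $T$, all graphs of linear rank-width at least $c\abs{V(T)}$ have a vertex-minor isomorphic to $T$?
\end{question}

\end{document}
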